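\documentclass{article}
\usepackage[margin = 3.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\providecommand{\R}{\mathbb R}
\providecommand{\E}{\mathop{\mathsf{E}{}}\nolimits}
\providecommand{\prob}{\mathop{\mathsf{P}{}}\nolimits}
\providecommand{\cov}{\mathop{\mathrm{cov}{}}\nolimits}
\providecommand{\dist}{\mathop{\mathrm{dist}{}}\nolimits}
\providecommand{\e}{\mathrm{e}}
\providecommand{\abs}[1]{\lvert #1 \rvert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\title{Cover times and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the speed at which a reversible Markov chain covers a set is a concave function of the conductances, up to a factor which is always bounded and which tends to $1$ when commute times are negligible. As a consequence, the weights that minimize the cover time of a graph can be approximated by convex optimization. The loss is a universal constant on every graph, and a factor $1+o(1)$ on graphs with $n$ vertices and diameter $o(\sqrt{n\log n})$. On edge-transitive graphs the simple random walk is optimal in the same sense. We also estimate the optimal cover time by the packing numbers of the graph.
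\end{abstract}

\section{Introduction}
Let $V$ be a set with $n$ points. A \emph{network} is a symmetric function $c\colon V\times V\to\R_+$ whose support is a connected graph on $V$. We write
\[
c(x)=\sum_{y\in V}c(x,y),\qquad \abs c=\sum_{x\in V}c(x).
\]
The walk on the network jumps from $x$ to $y$ with probability $c(x,y)/c(x)$. Every irreducible reversible chain on $V$ is of this form. Fix a target set $A\subset V$ with at least two points, the main case being $A=V$. If $T_{cov}(A)$ is the time at which the last point of $A$ is discovered, the cover time is
\[
\cov(c)=\max_{x\in A}\E_xT_{cov}(A).
\]
The commute time between $x$ and $y$ equals $\abs c\,R_c(x,y)$, where $R_c$ is the effective resistance (see~\cite{AF}). We let
\[
\rho(c)=\max_{x,y\in A}R_c(x,y),\qquad \Delta(c)=\abs c\,\rho(c).
\]
Thus $\Delta(c)$ is the diameter of $A$ for the commute distance, and $\Delta(c)\leq2\cov(c)$. The letter $L$ stands for a universal constant whose value may change from line to line.

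We are interested in the following question: given a graph, which weights on its edges make the walk cover it fastest, and how long does it then take?

For the relaxation time this is the fastest mixing problem of Boyd, Diaconis and Xiao~\cite{BDX}. For average commute times it was studied by Ghosh, Boyd and Saberi~\cite{GBS}. Both problems are convex, so they can be solved in polynomial time and they admit optimizers with all the symmetries of the graph~\cite{BDPX}. The first one is also tied to the geometry of the graph~\cite{OZ}.

For the cover time, the results known to us concern particular choices of weights. The simple random walk needs at least $(1-o(1))n\log n$ steps on any graph~\cite{F}. Suitable local rules guarantee $O(n^2\log n)$ steps~\cite{IKY}, and even $O(n^2)$ steps~\cite{DF}. Minimizing $\Delta(c)$ gives the optimum up to a factor $O(\log n)$, by Matthews' inequality~\cite{MAT}. Evaluating the cover time exactly is \#P-hard~\cite{AG}.

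\subsection*{The free field}
The Dirichlet form of the network is
\[
\mathcal E_c(f)=\frac12\sum_{x,y\in V}c(x,y)\bigl(f(x)-f(y)\bigr)^2 .
\]
The free field rooted at $o\in V$ is the Gaussian vector $(\eta_x)_{x\in V}$ with $\eta_o=0$ whose other coordinates have density proportional to $\e^{-\mathcal E_c/2}$. It satisfies $\E(\eta_x-\eta_y)^2=R_c(x,y)$. For $B\subset V$ set
\[
m(c,B)=\E\max_{x\in B}\eta_x,\qquad m(c)=m(c,A).
\]
These numbers do not depend on the root.

Ding, Lee and Peres~\cite{DLP} proved that $\cov(c)$ has the order of $\abs c\,m(c)^2$. By Talagrand's theorem~\cite{TALA}, this is the order of the squared $\gamma_2$ functional of the square root of the commute distance. Lehec~\cite{LEH} obtained the upper bound by direct chaining, for any target set and without reversibility. Ding~\cite{DING} found the sharp constant for trees and for graphs of bounded degree, and Zhai~\cite{ZHAI} found it in general:
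\[
\cov(c)\sim\tfrac12\abs c\,m(c)^2\qquad\text{when }\Delta(c)=o(\cov(c)).
\]
These results describe one network at a time. Our subject is what happens when networks are superposed.

\subsection*{Main results}
\begin{defi}
The \emph{covering speed} of the network $c$ is $v(c)=\abs c/\cov(c)$.
\end{defi}
The speed is homogeneous of degree $1$ in $c$, so concavity and superadditivity mean the same thing.

\begin{thm}\label{main-concave}
Let $c_1,\dotsc,c_k$ be networks on $V$ and let $c=c_1+\dotsb+c_k$. Then
\begin{equation}\label{eq-concave}
\sum_{i=1}^kv(c_i)\leq\Bigl(1+L\Bigl(\frac{\Delta(c)}{\cov(c)}\Bigr)^{1/4}\Bigr)\,v(c).
\end{equation}
\end{thm}

The factor on the right is at most a universal constant. It does not depend on $k$, and it involves only the sum $c$: nothing is assumed about the commute times of the $c_i$. For instance, suppose that the irreducible kernels $P_i$ are reversible for the same measure, and that $P=\sum\theta_iP_i$ is a convex combination whose commute times are negligible compared with its cover time. Then
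\[
\frac{1+o(1)}{\cov(P)}\geq\sum_i\frac{\theta_i}{\cov(P_i)} .
\]

\begin{rems}
\begin{enumerate}
\item Some error term is needed. Let $V=A=\{x,y\}$, let $c_1$ be one edge of conductance $1$, and let $c_2$ be the same edge with conductance $\delta$, together with a loop of conductance $1/\delta$ at $x$. Then $v(c_1)=2$, while $v(c_1+c_2)$ tends to $1$ as $\delta\to0$.
\item The statement fails without reversibility. When $n$ is prime, each of the $n-1$ nontrivial rotations of $\mathbb Z_n$ has cover time $n-1$. Their average is the walk on the complete graph, whose cover time is about $n\log n$.
\end{enumerate}
\end{rems}

Now let $G=(V,E)$ be a connected simple graph, and let $D$ be the diameter of $A$ for the graph distance. A \emph{network on $G$} is a network which vanishes outside $E$. Set
\[
\cov^*(G)=\inf_c\cov(c),\qquad
\Gamma(G)=\inf\bigl\{\tfrac12m(c)^2\colon\abs c=1\bigr\},
\]
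both infima being over networks on $G$. We shall see that $m$ is a convex function of $c$, so $\Gamma(G)$ is the value of a convex program.

\begin{thm}\label{main-fastest}
For every graph $\frac12\Gamma(G)\leq\cov^*(G)\leq L\,\Gamma(G)$. Moreover, if $0<\epsilon<1/2$ and
\begin{equation}\label{small-diameter}
\cov^*(G)\geq\e^{L/\epsilon^3}D^2,
\end{equation}
then
\[
(1-\epsilon)\Gamma(G)\leq\cov^*(G)\leq(1+\epsilon)\Gamma(G).
\]
\end{thm}

\begin{thm}\label{main-algo}
There is a randomized algorithm with input $G$, $A$ and $\epsilon\in(0,1/2)$, running in time polynomial in $n$ and $1/\epsilon$, with the following property. With probability at least $1-\epsilon$ it returns a network $c$ on $G$ such that
\[
\cov(c)\leq L\cov^*(G),
\]
and such that $\cov(c)\leq(1+\epsilon)\cov^*(G)$ if~\eqref{small-diameter} holds.
\end{thm}

Here time counts arithmetic operations, square roots and standard Gaussian samples. Convexity also allows us to symmetrize.

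\begin{cor}\label{main-symmetry}
Let $0<\epsilon<1/2$ and let $H$ be a group of automorphisms of $G$ preserving $A$. Some $H$-invariant network $c$ on $G$ satisfies $\cov(c)\leq L\cov^*(G)$, and also $\cov(c)\leq(1+\epsilon)\cov^*(G)$ if~\eqref{small-diameter} holds. In particular, if $G$ is edge-transitive and $A=V$, these bounds hold for the simple random walk.
\end{cor}

Lastly, the optimal cover time is determined by the packing numbers of the graph, up to logarithmic factors. Let $N(r)$ be the largest cardinality of a subset of $V$ whose points are at mutual graph distance at least $r$.

\begin{prop}\label{main-packing}
If $A=V$, then
\[
\frac1L\max_{r\geq1}r^2N(r)\log N(r)\leq\cov^*(G)\leq L\log n\sum_{j\geq0}4^jN(2^j)\log N(2^j).
\]
\end{prop}

The two sides differ by a factor $O(\log^2n)$. Taking $r=1$ gives $\cov^*(G)\geq n\log n/L$. So for $A=V$ and fixed $\epsilon$, condition~\eqref{small-diameter} eventually holds along every sequence of graphs with $D=o(\sqrt{n\log n})$.

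For example, no reversible walk beats the simple random walk to first order on the hypercube, or on the torus $\mathbb Z_q^d$ for fixed $d\geq2$. In the planar case, the theorem of Dembo, Peres, Rosen and Zeitouni~\cite{DPRZ} on the simple random walk gives
\[
\cov^*(\mathbb Z_q^2)\sim\frac4\pi\,q^2\log^2q .
\]

\begin{rem}
The sharp statements do not cover all graphs. When $D^2$ is comparable to $\cov^*(G)$, as it is for a path, we only get a constant factor. In that case $\Delta(c)\geq2D^2$ is comparable to $\cov(c)$ for every near optimal network, so the sharp Gaussian approximation is not available. We also do not know whether~\eqref{eq-concave} holds with no error term when the cover time is replaced by the time to cover $A$ and return to the starting point.
\end{rem}

The proofs have three ingredients. The first is an exact convexity inequality for Gaussian suprema. The second is a lower bound on the cover time which keeps the sharp constant even when commute times are large. It is derived from a domination theorem of Zhai. The third is a cheap way to make commute times small.

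\section{The Gaussian inequality}
Let $T$ be a finite subset of $\R^p$ with at least two points. For a positive definite matrix $Q$ set
\[
w(Q)=\E\max_{t\in T}\langle t,X\rangle,
\]
where $X$ is a centered Gaussian vector with covariance $Q^{-1}$. We have $w(Q)>0$, and $w(sQ)=s^{-1/2}w(Q)$ for $s>0$. Adding an independent centered vector to $X$ can only increase the expected maximum, by Jensen's inequality. Hence $w$ is non-increasing for the usual order $\preceq$ on symmetric matrices.

\begin{prop}\label{gaussian}
The function $w$ is convex. Moreover, for all positive definite matrices $Q_1,\dotsc,Q_k$,
\begin{equation}\label{gaussian-super}
w(Q_1+\dotsb+Q_k)^{-2}\geq w(Q_1)^{-2}+\dotsb+w(Q_k)^{-2}.
\end{equation}
\end{prop}

The functional $w$ is used in~\cite{KJKJ} as a criterion for experimental design, and its convexity on diagonal matrices is known in that context. We have no reference for the general case.

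\begin{proof}
Let $Q=\sum\theta_iQ_i$ be a convex combination. After a linear change of variables, which only modifies $T$, we can assume that $Q=I$. For $s>0$ we have $s^{-1/2}\geq(3-s)/2$. Therefore
\[
S:=\sum_i\theta_iQ_i^{-1/2}\succeq\sum_i\theta_i\,\frac{3I-Q_i}2=I .
\]
So $S$ is symmetric with eigenvalues at least $1$, and $S^2\succeq I$. Let $g$ be a standard Gaussian vector. Then $Sg$ has a larger covariance than $g$, and $Q_i^{-1/2}g$ has covariance $Q_i^{-1}$. It follows that
\[
w(I)\leq\E\max_{t\in T}\langle t,Sg\rangle
\leq\sum_i\theta_i\E\max_{t\in T}\langle t,Q_i^{-1/2}g\rangle=\sum_i\theta_iw(Q_i).
\]
This proves convexity.

For~\eqref{gaussian-super}, let $s_i=w(Q_i)^{-2}$ and $s=\sum s_i$. Then $w(Q_i/s_i)=1$, and $\sum Q_i/s$ is a convex combination of the matrices $Q_i/s_i$. Hence $w(\sum Q_i/s)\leq1$, which is the claim.
\end{proof}

The inverse covariance of the free field is the matrix of $\mathcal E_c$ on functions vanishing at the root, and this matrix is linear in $c$. Take for $T$ the coordinate vectors indexed by $A$, the root being represented by $0$. We obtain that $m$ is convex, non-increasing, homogeneous of degree $-1/2$, and that
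\begin{equation}\label{m-super}
m(c_1+\dotsb+c_k)^{-2}\geq m(c_1)^{-2}+\dotsb+m(c_k)^{-2}.
\end{equation}
The same applies to $m(\cdot,B)$ for any set $B$ with at least two points. Since
\begin{equation}\label{two-points}
m(c,\{x,y\})=\sqrt{R_c(x,y)/2\pi},
\end{equation}
the function $\sqrt\rho$ is convex and non-increasing as well, and $\rho(c)\leq2\pi\,m(c)^2$.

\section{From the free field to the walk}
We shall use two classical facts about a centered Gaussian vector $(Y_x)$, see~\cite{LT,LED}.
\begin{itemize}
\item Sudakov's inequality: if $\E(Y_x-Y_y)^2\geq\delta$ for all $x\neq y$ in a set $Z$, then $\sqrt{\delta\log\abs Z}\leq L\E\max_xY_x$.
\item Concentration: if all the variances are at most $\sigma^2$, then $Y=\max_xY_x$ satisfies $\E\e^{\lambda(Y-\E Y)}\leq\e^{\lambda^2\sigma^2/2}$ for every $\lambda$.
\end{itemize}

\subsection*{Covering and returning}
Run the walk in continuous time, with holding times of mean $1$. This does not change expected hitting or cover times. The local time at $x$ is the time spent at $x$ divided by $c(x)$. Start the walk from $z$, and let $\ell_t(x)$ be the local time at $x$ at the moment when the local time at $z$ reaches $t>0$. Let $\eta$ be the free field rooted at $z$, independent of the walk.

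The second Ray--Knight theorem~\cite{EKMRS} states that
\begin{equation}\label{ray-knight}
\bigl(\ell_t(x)+\tfrac12\eta_x^2\bigr)_{x\in V}\quad\text{and}\quad
\bigl(\tfrac12(\eta_x+\sqrt{2t})^2\bigr)_{x\in V}
\end{equation}
have the same law. Zhai~\cite{ZHAI} proved, for arbitrary conductances, that
\begin{equation}\label{zhai}
\bigl(\sqrt{2\ell_t(x)}\bigr)_{x\in V}\quad\text{is stochastically dominated by}\quad
\bigl((\eta_x+\sqrt{2t})_+\bigr)_{x\in V}.
\end{equation}
The next lemma restates the arguments of~\cite{DLP} (upper bound) and~\cite{ZHAI} (lower bound). We include the proof because we need it for subsets.

\begin{lem}\label{return}
Let $z\in B\subset V$, let $r=\max_{x\in B}R_c(z,x)$, and let $T^+(B)$ be the first time at which the walk has covered $B$ and is at $z$. Then
\[
\tfrac12\abs c\,m(c,B)^2\leq\E_zT^+(B)\leq\tfrac12\abs c\,\bigl(m(c,B)+3\sqrt r\bigr)^2 .
\]
\end{lem}
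\begin{proof}
We can assume that $\abs B\geq2$. Let $U$ be the local time at $z$ at time $T^+(B)$. Since the walk is then back at its starting point, its expected occupation measure is proportional to the stationary measure~\cite[Chapter~2]{AF}. Hence $\E_zT^+(B)=\abs c\E U$. Up to a null set, the event $\{U>t\}$ is the event that $\ell_t$ vanishes somewhere on $B$.

Let $Y=\max_{x\in B}(-\eta_x)$. This variable is non-negative and has mean $m(c,B)$. By~\eqref{zhai} we have $\prob(U>t)\geq\prob(Y\geq\sqrt{2t})$. Integrating in $t$ gives $\E U\geq\frac12\E Y^2\geq\frac12m(c,B)^2$.

For the upper bound, on the event $\{U>t\}$ select a point $x\in B$ with $\ell_t(x)=0$, using the walk only. Conditionally on the walk, $\abs{\eta_x}\leq\sqrt r$ with probability at least $1/2$. So~\eqref{ray-knight} gives
\[
\tfrac12\prob(U>t)\leq\prob\bigl(\min_{x\in B}\abs{\eta_x+\sqrt{2t}}\leq\sqrt r\bigr)\leq\prob\bigl(Y\geq\sqrt{2t}-\sqrt r\bigr).
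\]
By concentration,
\[
\prob\bigl(\sqrt{2U}>m(c,B)+\sqrt r+u\bigr)\leq2\e^{-u^2/2r},\qquad u>0 .
\]
Thus the positive part of $\sqrt{2U}-m(c,B)-\sqrt r$ has second moment at most $4r$. Minkowski's inequality yields $\sqrt{2\E U}\leq m(c,B)+3\sqrt r$.
\end{proof}

Apply this with $B=A$. The return trip takes at most $\cov(c)$ on average, so
\begin{equation}\label{basic}
\tfrac14\abs c\,m(c)^2\leq\cov(c)\leq\tfrac12\abs c\,\bigl(m(c)+3\sqrt{\rho(c)}\bigr)^2\leq L\abs c\,m(c)^2 .
\end{equation}

\subsection*{A lower bound with the sharp constant}
The return trip costs a factor $2$ in the first inequality of~\eqref{basic}. We cannot ignore it, since the networks $c_i$ of Theorem~\ref{main-concave} may have large commute times.

To avoid this loss we apply Lemma~\ref{return} to small balls, for which the return trip is short. We then reassemble the balls in the free field of a larger network, which is well concentrated.

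\begin{lem}\label{sharp}
Let $c$ and $c'$ be networks with $c'\geq c$. Then
\[
v(c)\leq\frac2{m(c')^2}\Bigl(1+L\bigl(\rho(c')\,v(c)\bigr)^{1/3}\Bigr)^2 .
\]
\end{lem}
\begin{proof}
Write $s=1/v(c)$ and $\rho'=\rho(c')$, and let $\delta>0$. Let $Z$ be a maximal subset of $A$ whose points are at mutual $R_c$-distance larger than $\delta$. The balls
\[
B_z=\{x\in A\colon R_c(x,z)\leq\delta\},\qquad z\in Z,
\]
cover $A$. Sudakov's inequality and~\eqref{basic} give
\begin{equation}\label{few-balls}
\delta\log\abs Z\leq L\,m(c)^2\leq L s .
\end{equation}
Starting from $z$, covering $B_z$ takes at most $\cov(c)=\abs c\,s$ on average. Coming back to $z$ takes at most $\abs c\,\delta$. By Lemma~\ref{return} and monotonicity,
\[
m(c',B_z)\leq m(c,B_z)\leq\sqrt{2(s+\delta)} .
\]
Let $\eta'$ be the free field of $c'$, rooted at a point of $A$, and let $Y_z=\max_{x\in B_z}\eta'_x$. On $A$ the variances of $\eta'$ are at most $\rho'$. By concentration, for every $\lambda>0$,
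\[
\E\max_{z\in Z}(Y_z-\E Y_z)\leq\frac1\lambda\log\sum_{z\in Z}\E\e^{\lambda(Y_z-\E Y_z)}\leq\frac{\log\abs Z}\lambda+\frac{\lambda\rho'}2 .
\]
Optimizing in $\lambda$ and using~\eqref{few-balls}, we get
\[
\begin{split}
m(c')=\E\max_{z\in Z}Y_z
&\leq\sqrt{2(s+\delta)}+\sqrt{2\rho'\log\abs Z}\\
&\leq\sqrt{2s}\,\Bigl(1+\frac\delta{2s}+L\sqrt{\frac{\rho'}\delta}\Bigr).
\end{split}
\]
The choice $\delta=s^{2/3}(\rho')^{1/3}$ gives $m(c')\leq\sqrt{2s}\,(1+L(\rho'/s)^{1/3})$, which is the result.
\end{proof}

\section{Concavity of the covering speed}
We now prove Theorem~\ref{main-concave}. Let
\[
W=\sum_iv(c_i),\qquad \alpha=\frac{\Delta(c)}{\cov(c)}=\rho(c)\,v(c),
\]
and recall that $\alpha\leq2$. Inequalities~\eqref{basic} and~\eqref{m-super} already give the theorem up to a constant:
\begin{equation}\label{rough}
W\leq4\sum_im(c_i)^{-2}\leq4\,m(c)^{-2}\leq L\,v(c).
\end{equation}
To improve this, we add to each $c_i$ a small multiple of $c$, proportional to the speed of $c_i$. For $\epsilon>0$ let
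\[
c_i'=c_i+\epsilon\,\frac{v(c_i)}W\,c .
\]
Then $\sum c_i'=(1+\epsilon)c$. Since $\rho$ is non-increasing and homogeneous of degree $-1$, inequality~\eqref{rough} gives
\[
\rho(c_i')\,v(c_i)\leq\frac{\rho(c)\,W}\epsilon\leq\frac{L\alpha}\epsilon .
\]
Apply Lemma~\ref{sharp} to each pair $(c_i,c_i')$, sum over $i$, and use~\eqref{m-super}:
\[
W\leq\bigl(1+L(\alpha/\epsilon)^{1/3}\bigr)^2\sum_i\frac2{m(c_i')^2}
\leq\bigl(1+L(\alpha/\epsilon)^{1/3}\bigr)^2\,\frac{2(1+\epsilon)}{m(c)^2}.
\]
On the other hand $\rho(c)/m(c)^2\leq L\alpha$ by~\eqref{rough}, so the upper bound in~\eqref{basic} yields
\[
\frac2{m(c)^2}\leq\Bigl(1+\frac{3\sqrt{\rho(c)}}{m(c)}\Bigr)^2v(c)\leq(1+L\sqrt\alpha)^2\,v(c).
\]
Taking $\epsilon=\alpha^{1/4}$, we obtain $W\leq(1+L\alpha^{1/4})\,v(c)$. \qed

\section{The fastest walk on a graph}
In this section all networks are networks on $G$, and we write $\Gamma$ for $\Gamma(G)$. Multiplying $c$ by a constant changes neither $\cov(c)$ nor $\abs c\,m(c)^2$. So the first assertion of Theorem~\ref{main-fastest} follows from~\eqref{basic}.

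Fix $0<\epsilon<1/2$ and let $N=\lceil\e^{1/\epsilon^3}\rceil$. By the first assertion, \eqref{small-diameter} with a large enough constant implies
\begin{equation}\label{small}
ND^2\leq\epsilon^4\,\Gamma .
\end{equation}
We prove the sharp statements under~\eqref{small} and with errors $L\epsilon$. This is enough, after dividing $\epsilon$ by a constant.

\subsection*{Shortcuts}
When the diameter is small, commute times can be made negligible at little cost.

\begin{lem}\label{shortcuts}
Given a network $c$ with $\abs c=1$, one can construct in polynomial time a network $c^\sharp\geq c$ with $\abs{c^\sharp}\leq1+\epsilon$. If~\eqref{small} holds, this network satisfies
\[
\rho(c^\sharp)\leq L\epsilon^3m(c)^2 .
\]
\end{lem}
\begin{proof}
Pick $z_1\in A$. Given $z_1,\dotsc,z_j$, let $z_{j+1}$ be a point of $A$ at maximal $R_c$-distance from them. Stop when $N$ points have been chosen or when $A$ is exhausted. Let $Z$ be the resulting set, and let $\delta$ be the largest distance from a point of $A$ to $Z$. If $\delta>0$ then $Z$ consists of $N$ points at mutual distance at least $\delta$. In all cases Sudakov's inequality gives
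\[
\delta\leq\frac{L\,m(c)^2}{\log N}\leq L\epsilon^3m(c)^2 .
\]
For each $z\in Z$ choose a shortest path of $G$ from $z$ to $z_1$, and add conductance $\epsilon/(2ND)$ to each of its edges. This defines $c^\sharp$.

There are at most $N$ paths, each has at most $D$ edges, and each edge is counted twice in the total mass. So $\abs{c^\sharp}\leq1+\epsilon$. Each added path has resistance at most $2ND^2/\epsilon$, so the triangle inequality gives
\[
\rho(c^\sharp)\leq2\delta+4ND^2/\epsilon .
\]
By~\eqref{small} the last term is at most $4\epsilon^3\Gamma\leq2\epsilon^3m(c)^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main-fastest}]
Assume~\eqref{small} and let $\abs c=1$. Since $m(c^\sharp)\leq m(c)$, the lemma and~\eqref{basic} give
\begin{equation}\label{upper-sharp}
\cov(c^\sharp)\leq\frac{1+\epsilon}2\bigl(m(c)+L\epsilon^{3/2}m(c)\bigr)^2\leq(1+L\epsilon)\,\tfrac12m(c)^2 .
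\end{equation}
Taking the infimum over $c$ shows that $\cov^*(G)\leq(1+L\epsilon)\Gamma$.

Conversely, $v(c)\leq4/m(c)^2$ by~\eqref{basic}, so $\rho(c^\sharp)v(c)\leq L\epsilon^3$. Lemma~\ref{sharp} gives
\[
\frac1{\cov(c)}=v(c)\leq\frac{2(1+L\epsilon)}{m(c^\sharp)^2}\leq\frac{(1+L\epsilon)\abs{c^\sharp}}\Gamma .
\]
As $c$ is arbitrary, $\Gamma\leq(1+L\epsilon)\cov^*(G)$.
\end{proof}

\subsection*{Symmetry}
\begin{proof}[Proof of Corollary~\ref{main-symmetry}]
Choose $c$ with $\abs c=1$ and $\frac12m(c)^2\leq(1+\epsilon)\Gamma$. Let $\bar c$ be the average of the images of $c^\sharp$ under $H$. The functions $m$ and $\sqrt\rho$ are convex and $H$-invariant, so
\[
\abs{\bar c}\leq1+\epsilon,\qquad m(\bar c)\leq m(c^\sharp)\leq m(c),\qquad\rho(\bar c)\leq\rho(c^\sharp).
\]
By~\eqref{basic} we have $\cov(\bar c)\leq L\Gamma$. Under~\eqref{small}, the computation~\eqref{upper-sharp} applies to $\bar c$ and gives $\cov(\bar c)\leq(1+L\epsilon)\Gamma$. We conclude with Theorem~\ref{main-fastest}. If $H$ is transitive on the edges then $\bar c$ is constant on $E$, and its walk is the simple random walk.
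\end{proof}

\subsection*{The algorithm}
We view a network on $G$ as a vector $(c_e)_{e\in E}$, so that $\abs c=2\sum c_e$. Orient the edges arbitrarily and write $\nabla_ef$ for the increment of $f$ along $e$. We minimize $m$ over the simplex
\[
\mathcal C=\Bigl\{c\in\R^E\colon\abs c=1,\ c_e\geq\frac\epsilon{2\abs E}\text{ for all }e\Bigr\}.
\]
Let $u$ be the constant network with $\abs u=1$. If $\abs c=1$ then $(1-\epsilon)c+\epsilon u$ belongs to $\mathcal C$. By monotonicity and homogeneity, the minimum $m_*$ of $m$ on $\mathcal C$ satisfies
\begin{equation}\label{restricted}
\tfrac12m_*^2\leq\Gamma/(1-\epsilon).
\end{equation}
Testing the Dirichlet form on the function $\dist(x,\cdot)$ shows that $\abs c\,R_c(x,y)\geq2\dist(x,y)^2$. So $m_*\geq1/\sqrt\pi$ by~\eqref{two-points}.

One sample of the free field gives an unbiased estimate of the gradient of $m$.

\begin{lem}\label{gradient}
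Let $c\in\mathcal C$. Let $\eta$ be its free field, let $K$ be the covariance of $\eta$, and let $J$ be the point of $A$ at which $\eta$ is largest. Set
\[
\xi_e=-\tfrac12\,\nabla_e\eta\;\nabla_eK(J,\cdot),\qquad e\in E .
\]
Then $m(c')\geq m(c)+\langle\E\xi,c'-c\rangle$ for every $c'\in\mathcal C$, and
\[
\E\lVert\xi\rVert_2^2\leq\sigma^2:=2\abs E^4/\epsilon^3 .
\]
\end{lem}
\begin{proof}
Let $h=c'-c$. Let $Q$ and $Q_h$ be the matrices of $\mathcal E_c$ and of $\mathcal E_{c'}-\mathcal E_c$ on functions vanishing at the root, so that $K=Q^{-1}$. As $t\to0$, the vector $\eta-\frac t2KQ_h\eta$ has covariance
\[
K-tKQ_hK+O(t^2)=(Q+tQ_h)^{-1}+O(t^2).
\]
By monotonicity and homogeneity, its expected maximum on $A$ is $m(c+th)+O(t^2)$. The point $J$ is almost surely unique, so dominated convergence gives
\[
\frac{d}{dt}\,m(c+th)\Big|_{t=0}=-\tfrac12\E\,(KQ_h\eta)_J=\sum_eh_e\E\xi_e .
\]
The first claim now follows from the convexity of $m$.

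The function $K(J,\cdot)$ is the voltage of a unit current from $J$ to the root, and it is zero if $J$ is the root. The current through any edge is at most $1$, so $\abs{\nabla_eK(J,\cdot)}\leq1/c_e$. Also $\E(\nabla_e\eta)^2\leq1/c_e$. Hence $\E\xi_e^2\leq1/(4c_e^3)\leq2\abs E^3/\epsilon^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-algo}]
We use projected stochastic gradient descent, with its standard analysis~\cite{NJLS}. Let $k=\lceil\pi\sigma^2/\epsilon^4\rceil$ and $\gamma=1/(\sigma\sqrt k)$. Start from $c^1=u$. Given $c^i$, draw $\xi^i$ as in Lemma~\ref{gradient}, and let $c^{i+1}$ be the Euclidean projection of $c^i-\gamma\xi^i$ onto $\mathcal C$. Each step needs a matrix inversion, a Cholesky factorization and a projection onto a simplex. Let $c$ be the average of $c^1,\dotsc,c^k$. The algorithm returns $c^\sharp$.

Let $c_*$ be a minimizer of $m$ on $\mathcal C$. Projections are contractions, so the lemma gives
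\[
\E\lVert c^{i+1}-c_*\rVert_2^2\leq\E\lVert c^i-c_*\rVert_2^2-2\gamma\bigl(\E m(c^i)-m_*\bigr)+\gamma^2\sigma^2 .
\]
We sum over $i$. Since $\mathcal C$ has diameter at most $1$ and $m$ is convex,
\[
\E m(c)-m_*\leq\frac1{2\gamma k}+\frac{\gamma\sigma^2}2=\frac\sigma{\sqrt k}\leq\epsilon^2m_* .
\]
By Markov's inequality $m(c)\leq(1+\epsilon)m_*$ with probability at least $1-\epsilon$. On this event, \eqref{restricted} gives $\frac12m(c)^2\leq(1+L\epsilon)\Gamma$. Then $\cov(c^\sharp)\leq L\Gamma$ by~\eqref{basic}. If~\eqref{small} holds, then $\cov(c^\sharp)\leq(1+L\epsilon)\Gamma$ by~\eqref{upper-sharp}. Theorem~\ref{main-fastest} completes the proof.
\end{proof}

\section*{Appendix}
We prove Proposition~\ref{main-packing}. Here $A=V$. By~\eqref{basic} it is enough to estimate the infimum of $\abs c\,m(c)^2$ over networks on $G$.

\subsection*{The lower bound}
Let $\abs c=1$, and let $S$ be a set of $N=N(r)\geq2$ points at mutual distance at least $r$. For $x\in S$ let
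\[
f_x(y)=\bigl(r/2-\dist(x,y)\bigr)_+ .
\]
These functions are $1$-Lipschitz and have disjoint supports. At most two of them vary along any given edge, so $\sum_{x\in S}\mathcal E_c(f_x)\leq1$. Hence the set $S'$ of points $x\in S$ with $\mathcal E_c(f_x)\leq2/N$ has more than $N/2$ elements. In particular $\abs{S'}\geq\sqrt N$. For $x\neq y$ in $S'$, the Dirichlet principle gives
\[
R_c(x,y)\geq\frac{(f_x(x)-f_x(y))^2}{\mathcal E_c(f_x)}\geq\frac{r^2N}8 .
\]
Sudakov's inequality yields $r^2N\log N\leq L\,m(c)^2$.

\subsection*{The upper bound}
We build a network along a chain of nets. Let $q$ be the least integer with $2^q>D$, and write $N_j=N(2^j)$. For $0\leq j\leq q$ let $S_j$ be a maximal set of points at mutual distance at least $2^j$. Then $S_0=V$, the set $S_q$ is a single point, and $\abs{S_j}\leq N_j$. Considering points along a diameter, we see that for $j<q$
\begin{equation}\label{growth}
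\log_2N_j\geq\max(1,\,q-1-j).
\end{equation}
For $j<q$, join each $x\in S_j$ to a parent in $S_{j+1}$ by a path of length less than $2^{j+1}$, and add conductance $2^{j+1}\log_2N_j$ to each edge of this path. The resulting network $c$ satisfies
\[
\abs c\leq8\sum_{j<q}4^jN_j\log_2N_j .
\]
The resistance between a point of $S_j$ and its parent is at most $1/\log_2N_j$. It remains to show that $m(c)^2\leq L\log n$.

Root the free field at the point of $S_q$. For $x\in V$ let $x=x_0,x_1,\dotsc,x_q$ be its successive ancestors. For $i\geq0$ let
\[
I_i=\{0\leq j<q\colon2^i\leq\log_2N_j<2^{i+1}\}.
\]
Since $N_j$ is non-increasing, these sets are intervals. They partition $\{0,\dotsc,q-1\}$, and $\abs{I_i}\leq2^{i+1}$ by~\eqref{growth}.

Suppose that $I_i=\{a,\dotsc,b\}$. By the triangle inequality for resistances, the increment $\eta_{x_a}-\eta_{x_{b+1}}$ has variance at most $2^{i+1}\cdot2^{-i}=2$. As $x$ varies there are at most $N_a\leq2^{2^{i+1}}$ such increments. So their expected maximum is at most $L2^{i/2}$. Since $I_i$ is empty when $2^i>\log_2n$, we obtain
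\[
m(c)\leq L\sum_{2^i\leq\log_2n}2^{i/2}\leq L\sqrt{\log n},
\]
as required. \qed

\end{document}
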